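\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Heaps and Finitely Dependent Hard-Core Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p_k$ be the largest density of a stationary $k$-dependent $0$--$1$ process on $\Z$ with no two adjacent ones. Shearer's theorem gives $p_1=1/4$, and the peaks of an i.i.d.\ sequence give $p_2\ge 1/3$. Holroyd and Liggett asked for the value of $p_k$, and in particular whether $p_2=1/3$. We show that the answer to the last question is no, and we determine two decimal places: $0.36\le p_2<0.37$. For even $k$, the best density of a $(k+1)$-block factor is $\frac12-\frac{1}{2(k+1)}$. We prove that $p_k\ge\frac12-\frac{1-c}{2(k+1)}$ with an absolute constant $c>0$. Hence no such block factor is extremal when $k$ is even, or odd and large. The method is to read cylinder probabilities as sums over trivial heaps, and to make one coefficient of a pyramid series negative while keeping all probabilities nonnegative. It also yields a $1$-dependent process whose two-correlation is smaller than that of every $2$-block factor of the same density.
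\end{abstract}

\section{Introduction}
By a {\em process} we mean a stationary random sequence $X=(X_i)_{i\in\Z}$ with values in $\{0,1\}$. For a word $\sigma$ of length $n$ we write $\P(\sigma)=\P(X_1\cdots X_n=\sigma)$, and we call $\P(1)$ the {\em density}. A process is called
\begin{enumerate}
\item {\em hard-core} if $\P(11)=0$;
\item {\em $k$-dependent} if $(X_i)_{i\le 0}$ and $(X_i)_{i>k}$ are independent;
\item an {\em $r$-block factor} if $X_i=F(U_i,\ldots,U_{i+r-1})$ for a measurable $F$ and an i.i.d.\ sequence $(U_i)$.
\end{enumerate}
Let $p_k$ be the supremum of the densities of $k$-dependent hard-core processes. It is attained, since their laws form a weakly compact set. Let $b_k$ be the supremum over hard-core $(k+1)$-block factors. These are $k$-dependent, so $b_k\le p_k$. The following facts are known.
\begin{enumerate}
\item $p_1=b_1=1/4$. This is the extremal case of the Lov\'asz local lemma on a path, due to Shearer \cite{Shearer}; see also Scott and Sokal \cite{SS}. A $1$-dependent hard-core process is determined by its density, which fails for $k\ge2$.
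\item $b_2=1/3$, attained by the peaks $U_{i}<U_{i+1}>U_{i+2}$ of i.i.d.\ uniform variables. Holroyd and Liggett \cite{HL} showed that each colour class of their $2$-dependent $3$-colouring of $\Z$ is this process.
\item $b_k=k/(2k+2)$ for even $k$. The numbers $b_k$ were studied in the language of shift graphs by Trotter and Winkler \cite{TW}. We recall a proof in Lemma~\ref{L:block}.
\end{enumerate}
Holroyd and Liggett \cite[Open Problem (iii)]{HL} asked for the value of $p_k$ when $k\ge2$, whether $p_2=1/3$, and whether the extremal process is unique. The equality $p_2=1/3$ would say that their $3$-colouring splits $\Z$ into three extremal processes, as their $1$-dependent $4$-colouring splits it into four. Much has since been learned about finitely dependent colourings and subshifts \cite{Hol,Tim,CT,FLS}, but we know of no earlier proof that $p_k>b_k$ for any $k$.

In this paper we show that $p_2\ne1/3$, and that block factors fail to be extremal for every even $k$. Our use of the language of heaps follows Jin \cite{Jin}, who studied series of the form
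\begin{equation}\label{E:pi}
\sum_{n\ge1}\pi_n\frac{z^n}{n}=-\log\Bigl(\sum_{n\ge0}(-1)^nh_nz^n\Bigr),
\end{equation}
with $h_n$ coming from an exponential structure. She recognized the inner sum as a sum over trivial heaps, so that $\pi_n$ enumerates pyramids. If instead $h_n=\P(1^{n-1})$ for a $1$-dependent process, then the occurrences of the word $10$ form a $2$-dependent hard-core process of density $(1-\pi_3)/3$. In this language, a density above $1/3$ corresponds to pyramids of negative total weight.

First, we write the cylinder probabilities of a $2$-dependent hard-core process in terms of trivial heaps, and obtain $0.36\le p_2<0.37$ (Theorem~\ref{T:two}). Secondly, we give complex weights to the pieces and construct a $1$-dependent process with $\pi_3<0$. Thirdly, we use this process to improve on block factors for all even $k$ (Theorem~\ref{T:all}).

The second step also bears on an older problem. Gandolfi, Keane and de Valk \cite{GKV} found the largest value of the two-correlation $\P(11)$ among $1$-dependent processes of a given density, and obtained partial results on the smallest. For $2$-block factors of density $1/2$ the smallest value is $1/6$ \cite{dV}. Lemma~\ref{L:pos} shows that a $1$-dependent process can go below it.

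We do not determine $p_k$ exactly for any $k\ge2$, and we do not address uniqueness. The strategy of prescribing correlations algebraically and then proving positivity goes back to Aaronson, Gilat, Keane and de Valk \cite{AGKV}. Descent processes with ties and positive weights are classical; see Borodin, Diaconis and Fulman \cite{BDF}.

Section~\ref{S:heaps} recalls heaps and relates them to cylinder probabilities. Section~\ref{S:two} treats $p_2$. Section~\ref{S:all} treats general $k$ and is independent of Section~\ref{S:two}.

\section{Heaps, pyramids and cylinder probabilities}\label{S:heaps}
Fix a set $\mathcal B$ of {\em pieces} with a reflexive and symmetric relation. We refer to \cite{CF,Viennot} for the following notions.

\begin{definition}
A {\em heap} is a word in $\mathcal B$, taken up to exchanges of adjacent unrelated pieces. It is {\em trivial} if its pieces are pairwise unrelated. It is a {\em pyramid} if it is nonempty and all the words representing it end with the same piece.
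\end{definition}

Give the pieces commuting weights. Let $v(H)$ be the product of the weights in a heap $H$, and let $|H|$ be its number of pieces. The Cartier--Foata identity and its logarithmic form state that
\begin{equation}\label{E:CF}
\sum_{H}v(H)=\Bigl(\sum_{T}(-1)^{|T|}v(T)\Bigr)^{-1},\qquad
\sum_{P}\frac{v(P)}{|P|}=-\log\Bigl(\sum_{T}(-1)^{|T|}v(T)\Bigr)
\end{equation}
as formal series, where $H$, $T$ and $P$ run over heaps, trivial heaps and pyramids.

\medskip\noindent{\bf Example 1.} Suppose that distinct pieces are never related. Then trivial heaps are sets, heaps are multisets, and a pyramid is a stack of copies of one piece. If the weights are $a_1z,\ldots,a_rz$, the pyramids of size $n$ have total weight $(a_1^n+\cdots+a_r^n)z^n$.

\begin{definition}
A {\em $k$-cluster} is a finite nonempty subset of $\Z$ whose consecutive elements differ by at most $k$. Two $k$-clusters are related if their union is a $k$-cluster.
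\end{definition}

Every finite $S\subset\Z$ splits into maximal $k$-clusters. They form a trivial heap $T(S)$, and $S\mapsto T(S)$ is a bijection onto the trivial heaps.

\begin{lemma}\label{L:cyl}
If $X$ is $k$-dependent and $I,J\subset\Z$ are finite and disjoint, then
\begin{equation}\label{E:cyl}
\P(X=1\text{ on }J,\ X=0\text{ on }I)=\sum_{S\subset I}(-1)^{|S|}\prod_{C\in T(J\cup S)}\P(X=1\text{ on }C).
\end{equation}
\end{lemma}
\begin{proof}
Apply inclusion--exclusion to the sites of $I$. The probability that $X=1$ on $J\cup S$ factors across every gap longer than $k$.
\end{proof}

For a $1$-dependent process put $h_0=h_1=1$ and $h_n=\P(1^{n-1})$, and define $\pi_n$ by \eqref{E:pi}. Expanding the logarithm gives $\pi_2=1-2h_2$ and $\pi_3=1-3h_2+3h_3$. Hence
\begin{equation}\label{E:pi3}
\P(1)=\frac{1-\pi_2}{2},\qquad \P(10)=\frac{1-\pi_3}{3}.
\end{equation}

\noindent{\bf Example 2.} The ascents of i.i.d.\ uniform variables have $h_n=1/n!$, so $\pi_n=0$ for $n\ge2$. This is the case of the partition lattice in \cite{Jin}, and \eqref{E:pi3} recovers the peak density $1/3$.

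\section{On the number $p_2$}\label{S:two}
Let $X$ be $2$-dependent and hard-core. The only clusters that contribute to \eqref{E:cyl} are progressions with difference $2$. The law of $X$ is therefore determined by the numbers
\[
a_j=\P(X_0=X_2=\cdots=X_{2j-2}=1),\qquad j\ge1,
\]
and the density is $p=a_1$. Our first main result is the following.

\begin{theorem}\label{T:two}
We have $0.36\le p_2<0.37$. In particular $p_2\ne1/3$.
\end{theorem}

The upper bound is Lemma~\ref{L:upper}. The lower bound follows from Lemmas~\ref{L:kernel} and~\ref{L:renewal}.

\subsection{Connection between $p_2$ and trivial heaps}
Replace a progression of $j$ points by the segment of $2j+1$ sites that extends one step beyond it on each side. Two progressions are unrelated exactly when their segments are disjoint. So Lemma~\ref{L:cyl} expresses $\P(0^n)$ as a signed count of tilings of $n+2$ sites by such segments and single sites:
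\begin{equation}\label{E:zeros}
1+t+\sum_{n\ge0}\P(0^n)\,t^{n+2}=\bigl(1-t+a_1t^3-a_2t^5+a_3t^7-\cdots\bigr)^{-1}.
\end{equation}
For the peak process, $a_j=E_{2j+1}/(2j+1)!$ with $E_{2j+1}$ an Euler number, and the series in parentheses is $1-\tanh t$.

\begin{lemma}\label{L:upper}
No $2$-dependent hard-core process has density at least $0.37$.
\end{lemma}
\begin{proof}
Deleting ones independently preserves both properties, so it suffices to exclude $p=0.37$. Lemma~\ref{L:cyl} gives
\begin{align}
\P(0^6)&=1-6p+6p^2+(4-2p)a_2-2a_3,\label{E:i1}\\
\P(0^8)&=1-8p+15p^2-4p^3+(6-12p)a_2+a_2^2-(4-2p)a_3+2a_4,\label{E:i2}\\
\P(1\,0^5\,1)&=p^2-p^3-2pa_2+a_4,\label{E:i3}\\
\P(1\,0^6\,1)&=p^2-2p^3-2pa_2+a_2^2+2pa_3,\label{E:i4}\\
\P(10101\,0^4\,10101)&=a_3^2-2a_3a_4.\label{E:i5}
\end{align}
All five are nonnegative. From \eqref{E:i5} and $0\le a_4\le a_3$ we get $2a_4\le a_3$. Inserting this and $p=0.37$ into \eqref{E:i3} and \eqref{E:i2} gives
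\[
a_3\ge1.48\,a_2-0.172494,\qquad 2.26\,a_3\le a_2^2+1.56\,a_2-0.109112.
\]
Hence $a_2^2-1.7848\,a_2+0.28072444\ge0$. This polynomial decreases on $[0,0.37]$ and is negative at $0.1745$. As $0\le a_2\le p$, we obtain $a_2<0.1745$.

On the other hand, \eqref{E:i4} and \eqref{E:i1} give
\[
0.74\,a_3\ge0.74\,a_2-a_2^2-0.035594,\qquad 2a_3\le3.26\,a_2-0.3986.
\]
Hence $a_2^2+0.4662\,a_2-0.111888\ge0$. This polynomial increases on $[0,\infty)$ and is also negative at $0.1745$. So $a_2>0.1745$, a contradiction.
\end{proof}

\subsection{A process with two types of ones}
We shall realize the cluster weights $a_j=w_1y_1^{j-1}+w_2y_2^{j-1}$, where
\[
y_1=\frac12,\qquad y_2=\frac1{15},\qquad w_1=\frac{25}{72},\qquad w_2=\frac{23}{1800},\qquad p=w_1+w_2=\frac9{25}.
\]
Put $d_i=1+y_it^2$. The series in parentheses in \eqref{E:zeros} is then $\Phi/(d_1d_2)$, where
\[
\Phi=(1-t)d_1d_2+t^3(w_1d_2+w_2d_1)=1-t+\tfrac{17}{30}t^2-\tfrac{31}{150}t^3+\tfrac1{30}t^4-\tfrac{41}{10800}t^5.
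\]
Let $w=(w_1,w_2)$ be a row vector and let $\one$ be the column vector of ones. Define $2\times2$ matrices
\[
U_0=I,\qquad U_1=0,\qquad U_2=\operatorname{diag}(y_1,y_2),\qquad U_n=\one w\quad(n\ge3).
\]
Set $U(t)=\sum_nU_nt^n$ and $G(t)=\sum_nG_nt^n=I-U(t)^{-1}$. Since $\det U=\Phi/(1-t)$, we find
\begin{equation}\label{E:G}
G=\frac1\Phi\begin{pmatrix}Q_1&w_2t^3\\ w_1t^3&Q_2\end{pmatrix},\qquad
Q_i=y_it^2+(w_i-y_i)t^3+\tfrac1{30}t^4-\tfrac{41}{10800}t^5.
\end{equation}

\begin{lemma}\label{L:kernel}
All the matrices $G_n$ have nonnegative entries.
\end{lemma}
\begin{proof}
We multiply $\Phi$ by a polynomial so as to obtain $1-\Theta$ with $\Theta$ having nonnegative coefficients. Take
\[
M=1+t+\tfrac{13}{30}t^2+\tfrac{11}{150}t^3+\tfrac1{900}t^4+10^{-6}\bigl(-830\,t^5+170\,t^6+62\,t^7+7\,t^8\bigr).
\]
The first five coefficients of $M$ are those of $1/\Phi$, so $\Phi M=1-\sum_{j=5}^{13}\theta_jt^j$. Direct multiplication gives the following rounded values, all positive.
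\[
\begin{array}{c|ccccccccc}
j&5&6&7&8&9&10&11&12&13\\ \hline
10^6\theta_j&20404.07&2877.78&8.58&28.49&38.88&0.029&0.025&0.002&0.027
\end{array}
\]
If $Q$ is a polynomial, the coefficients $x_n$ of $Q/\Phi$ satisfy $x_n=\sum_j\theta_jx_{n-j}$ for $n>8+\deg Q$, with $x_n=0$ for $n<0$. It therefore suffices to check $1/\Phi$ up to $t^8$, and $Q_i/\Phi$ up to $t^{13}$.

The coefficients of $t^5,\ldots,t^8$ in $1/\Phi$ are, to six places, $0.019574$, $0.023452$, $0.011790$ and $0.002787$. The series $Q_i/\Phi$ start at $t^2$. Their coefficients, multiplied by $10^6$ and rounded, are
{\small
\[
\begin{array}{c|cccccccccccc}
n&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
Q_1/\Phi&500000&347222&97222&0&0&10417&8494&2960&300&31&229&207\\
Q_2/\Phi&66667&12778&8333&11074&6770&2044&267&170&258&174&62&12
\end{array}
\]}%
The two zeros are exact. Indeed, the coefficients of $t^5$ and $t^6$ in $Q_i/\Phi$ are $w_i(1-2y_i)$ and $w_i(1-2y_i-p)+y_i^3$, and both vanish for $i=1$.
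\end{proof}

\begin{lemma}\label{L:renewal}
There is a $2$-dependent hard-core process of density $9/25$.
\end{lemma}
\begin{proof}
We have $U=\sum_{m\ge0}G^m$. By Lemma~\ref{L:kernel} it follows that $0\le G_n\le U_n$ entrywise, so $G(t)$ converges for $|t|<1$. Let $t\uparrow1$ in \eqref{E:G}. Since $\Phi(1)>0$ and $Q_1(1)+w_2=Q_2(1)+w_1=\Phi(1)$, the matrix $\sum_nG_n$ has row sums $1$.

Now place points of types $1$ and $2$ on $\Z$ as follows. Start with a point of type $1$ at a site $s_0$. After a point of type $i$, let the next point lie at distance $n$ to the right and have type $j$ with probability $G_n(i,j)$. Because $U=\sum_mG^m$, a point of type $i$ is followed at distance $n$ by some point of type $j$ with probability $U_n(i,j)$. Let $X_s=1$ if there is a point at $s$. For $s_0+3\le s_1<\cdots<s_m$ the Markov property gives
\begin{equation}\label{E:corr}
\P(X_{s_1}=\cdots=X_{s_m}=1)=w\,U_{s_2-s_1}\cdots U_{s_m-s_{m-1}}\one .
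\end{equation}
These probabilities determine the law of $(X_s)_{s\ge s_0+3}$. They do not depend on $s_0$ and are invariant under translation, so they define a stationary process on $\Z$.

The density is $w\one=9/25$, and the process is hard-core since $U_1=0$. As $U_n=\one w$ for $n\ge3$, the right side of \eqref{E:corr} factors across every gap of length at least $3$. By inclusion--exclusion, all cylinder events on the two sides of such a gap are independent. Thus $X$ is $2$-dependent.
\end{proof}

\section{On the numbers $p_k$}\label{S:all}
Our second main result compares $p_k$ with $b_k$.

\begin{theorem}\label{T:all}
There is a constant $c>0$ such that, for every even $k\ge2$,
\[
b_k=\frac12-\frac1{2(k+1)}<\frac12-\frac{1-c}{2(k+1)}\le p_k\le\frac12-\frac1{4(k+1)}.
\]
Moreover, $p_k>b_k$ for all sufficiently large odd $k$.
\end{theorem}

The constant that we obtain is very small, and we make no attempt to estimate it. The two outer bounds are standard, and we dispose of them in Lemma~\ref{L:block}. The new inequality comes from Lemmas~\ref{L:pos} and~\ref{L:lift}.

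\begin{lemma}\label{L:block}
If $k$ is even, then $b_k=k/(2k+2)$ and $p_k\le\frac12-\frac1{4(k+1)}$.
\end{lemma}
\begin{proof}
Let $(U_i)$ be i.i.d.\ uniform. Put $X_i=1$ if the largest of $U_i,\ldots,U_{i+k}$ is $U_{i+j}$ with $j$ odd. If $X_i=X_{i+1}=1$, then both maxima lie in the overlap of the two windows. They therefore coincide, which contradicts parity. So $X$ is hard-core, and its density is $k/(2k+2)$.

Conversely, let $X_i=F(U_i,\ldots,U_{i+k})$ be hard-core. For almost every $u=(u_1,\ldots,u_k)$, the events $F(U_0,u)=1$ and $F(u,U_{k+1})=1$ are independent and almost surely disjoint, so one of them is null. Hence $F(U_0,\ldots,U_k)F(U_1,\ldots,U_k,U_0)=0$ almost surely. The values of $F$ on the cyclic shifts of $(U_0,\ldots,U_k)$ thus form an independent set in a cycle of length $k+1$. At most $k/2$ of them equal $1$, and taking expectations gives $b_k\le k/(2k+2)$.

Finally, let $X$ be $k$-dependent and hard-core with density $p$. Then $\P(X_0=X_{k+1})=p^2+(1-p)^2\ge1/2$. As $k+1$ is odd, on this event $X_0\cdots X_{k+1}$ contains the word $00$. Since $\P(00)=1-2p$, we get $(k+1)(1-2p)\ge1/2$.
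\end{proof}

\subsection{Pyramids of negative weight}
Let $\omega=e^{i\pi/3}$. Let $\A$ be a linearly ordered set of six {\em atoms}, three called {\em strict} and three called {\em weak}. Give the atoms of each kind the masses $1,\omega,\bar\omega$. Let $I_-$ and $I_+$ be intervals of length $\gamma$ with Lebesgue measure. The set of {\em labels} is
\[
\Lambda=I_-\sqcup\A\sqcup I_+,
\]
ordered with $I_-$ below $\A$ and $\A$ below $I_+$. It carries a complex measure $\nu$ of total mass $m=2\gamma+4$.

A pair of labels $(u,u')$ has {\em type} $1$ if $u<u'$, or if $u=u'$ is a weak atom. Otherwise it has type $0$. For a word $\sigma=\sigma_1\cdots\sigma_n$, let $\nu[\sigma]$ be the product measure of the set of $(u_0,\ldots,u_n)$ in which each pair $(u_{i-1},u_i)$ has type $\sigma_i$. Then
\begin{equation}\label{E:cut}
\nu[\varnothing]=m,\qquad \nu[\sigma0\sigma']+\nu[\sigma1\sigma']=\nu[\sigma]\,\nu[\sigma']
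\end{equation}
for all words $\sigma,\sigma'$, empty or not. So if every $\nu[\sigma]$ is nonnegative, the numbers $m^{-n-1}\nu[\sigma]$ are the cylinder probabilities of a $1$-dependent process.

A sequence of atoms in which all consecutive pairs have type $1$ amounts to a trivial heap of strict atoms together with an arbitrary heap of weak atoms, in the setting of Example~1. For type $0$ the two kinds exchange roles. By \eqref{E:CF}, in both cases the generating function by number of atoms is
\[
W(z)=\prod_{a\in\{1,\omega,\bar\omega\}}\frac{1+az}{1-az}=\frac{1+2z+2z^2+z^3}{1-2z+2z^2-z^3}=1+\sum_{n\ge1}W_nz^n.
\]
The sequence $W_1,W_2,\ldots$ repeats $4,8,10,8,4,2$ with period $6$. In particular $W_n\ge2$.

Including the intervals, we have $H(z):=1+\sum_{n\ge1}\nu[1^{n-1}]z^n=e^{2\gamma z}W(z)$. Since every pyramid is a stack of one atom,
\begin{equation}\label{E:logH}
-\log H(-z)=2\gamma z+\sum_{n\text{ odd}}2(1+\omega^n+\bar\omega^n)\frac{z^n}{n}=mz-2\,\frac{z^3}{3}+\cdots.
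\end{equation}
The cubic term is negative and does not depend on $\gamma$. We can therefore use $\gamma$ to secure positivity.

\begin{lemma}\label{L:pos}
If $\gamma$ is large enough, then $\nu[\sigma]\ge0$ for all words $\sigma$. Consequently there are $\delta>0$ and a $1$-dependent process with
\[
\P(1)=\tfrac12,\qquad\P(10)=\tfrac13+\delta,\qquad\P(11)=\tfrac16-\delta .
\]
\end{lemma}
\begin{proof}
The second claim follows from the first by \eqref{E:pi3} and \eqref{E:logH}, with $\delta=2/(3m^3)$.

Let $\mathbf b\in\mathbb C^{\A}$ be the vector of masses. For $\epsilon\in\{0,1\}$, let $N_\epsilon$ be the matrix whose $(u',u)$ entry is the mass of $u'$ if $(u,u')$ has type $\epsilon$, and $0$ otherwise. We use the $\ell^1$ norm, so that $\|\mathbf b\|=6$. We need three facts.
\begin{enumerate}
\item[(a)] There is $C\ge1$ with $\|N_\epsilon^j\|\le C$ for all $j\ge0$ and both $\epsilon$. Indeed, $N_\epsilon$ is triangular and its diagonal entries are $1,\omega,\bar\omega,0,0,0$. So $N_\epsilon^9=N_\epsilon^3$ by the Cayley--Hamilton theorem.
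\item[(b)] The coordinates of $N_\epsilon^j\mathbf b$ sum to $W_{j+1}\ge2$.
\item[(c)] The coordinates of $N_{\epsilon_j}\cdots N_{\epsilon_1}\mathbf b$ have a real sum. This sum is the weight of the word $\epsilon_1\cdots\epsilon_j$ when only atoms are used as labels. These weights obey the cutting rule in \eqref{E:cut}, so each is an integer polynomial in the $W_n$.
\end{enumerate}

Take $\gamma\ge7C^3$ and fix $\sigma$. Define measures on $\Lambda$ by $\nu_0=\nu$ and
\[
\nu_n(du')=\nu_{n-1}\{u:(u,u')\text{ has type }\sigma_n\}\,\nu(du').
\]
Then $\nu[\sigma_1\cdots\sigma_n]=\nu_n(\Lambda)$. Let $\mathbf a_n\in\mathbb C^{\A}$ be the restriction of $\nu_n$ to $\A$, and put $A_n=\nu_n(\A)$. We prove by induction that
\begin{equation}\label{E:ind}
\nu_n\text{ is nonnegative on }I_-\cup I_+,\qquad A_n\text{ is real},\qquad\|\mathbf a_n\|\le7CA_n .
\end{equation}
This gives $A_n\ge0$, and hence the lemma. The case $n=0$ holds since $A_0=4$.

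Assume \eqref{E:ind} for all indices below $n$. The density of $\nu_n$ at a point of $I_-\cup I_+$ is the $\nu_{n-1}$-mass of a set which contains all of $\A$ or none of it. So this density is nonnegative. For $1\le i\le n$ we have
\begin{equation}\label{E:rec}
\mathbf a_i=N_{\sigma_i}\mathbf a_{i-1}+x_i\mathbf b,\qquad
x_i=\begin{cases}\nu_{i-1}(I_-)&\text{if }\sigma_i=1,\\ \nu_{i-1}(I_+)&\text{if }\sigma_i=0,\end{cases}
\end{equation}
and $x_i\ge0$. By (c) and $\mathbf a_0=\mathbf b$, the number $A_n$ is real.

Let $s\ge0$ be the least index with $\sigma_{s+1}=\cdots=\sigma_n$. We claim that
\begin{equation}\label{E:turn}
C\|\mathbf a_s\|\le x_{s+1}.
\end{equation}
For $s=0$ this says $6C\le\gamma$. Let $s\ge1$, and suppose that $\sigma_s=1$ and $\sigma_{s+1}=0$; the other case is the same with $I_-$ and $I_+$ exchanged. The density of $\nu_s$ on $I_+$ is at least $\nu_{s-1}(I_-)+A_{s-1}=x_s+A_{s-1}$. Hence $x_{s+1}\ge\gamma(x_s+A_{s-1})$. By \eqref{E:rec}, (a) and the induction hypothesis,
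\[
\|\mathbf a_s\|\le7C^2A_{s-1}+6x_s\le7C^2(x_s+A_{s-1}).
\]
This proves \eqref{E:turn}.

Now write $N=N_{\sigma_n}$ and $\xi=x_{s+1}+\cdots+x_n$. Iterating \eqref{E:rec} gives
\[
\mathbf a_n=N^{n-s}\mathbf a_s+\sum_{i=s+1}^nx_iN^{n-i}\mathbf b .
\]
By (a) and \eqref{E:turn}, the first term has norm at most $x_{s+1}\le\xi$. Thus $A_n\ge2\xi-\xi=\xi$ by (b), while $\|\mathbf a_n\|\le\xi+6C\xi\le7C\xi$. This establishes \eqref{E:ind}.
\end{proof}

\subsection{From $1$-dependent to $k$-dependent processes}
In the block factor of Lemma~\ref{L:block}, each window is governed by its largest label. We now let a few marked sites override the labels, and compare neighbouring marks by means of the process just constructed.

\begin{lemma}\label{L:lift}
Let $Y$ be a $1$-dependent process with $\P(10)=\frac13+\delta$, where $\delta>0$, and put $\mu=\delta/36$. Then for every even $k\ge2$,
\[
p_k\ge\frac{k}{2k+2}+\frac{\delta\mu^3}{144(k+1)} .
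\]
\end{lemma}
\begin{proof}
Put $n=k+1$ and $\beta=k/(2n)=\frac12-\frac1{2n}$. Independently of $Y$ and of each other, give the integers uniform labels and mark each integer with probability $\mu/n$. Assign the variables of $Y$, in order, to the pairs of consecutive marks. In such a pair, the right mark {\em beats} the left one if the variable is $1$, and the left mark beats the right one otherwise. As $Y$ is stationary, the choice of the pair that receives $Y_0$ does not affect the law. So the whole structure is stationary.

The {\em leader} of a finite interval is defined as follows.
\begin{enumerate}
\item If there is no mark, it is the site with the largest label.
\item If there is one mark, it is that mark. If there are two, it is the one that beats the other.
\item If there are three marks $f<g<h$, it is $f$ when $f$ beats $g$. Otherwise it is the winner of the pair $g,h$.
\item If there are at least four marks, it is the leftmost one.
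\end{enumerate}
Let $B_i=\{i,\ldots,i+k\}$. Put $X_i=1$ if the leader of $B_i$ is $i+j$ with $j$ odd, and $X_i=0$ otherwise. We make one exception: $X_i=0$ whenever $B_i$ has at least four marks and $i+k$ is marked.

{\em The process $X$ is $k$-dependent.} The family $(X_i)_{i\le0}$ uses only the labels, marks and pairs of marks inside $(-\infty,k]$. The family $(X_i)_{i>k}$ uses only those inside $(k,\infty)$. The variable of $Y$ on the pair that straddles these half-lines is not used. Given the marks, the variables of $Y$ on the two sides of this pair are therefore independent. Numbered from this pair, their laws do not depend on the marks. So the two families are independent.

{\em The process $X$ is hard-core.} Suppose $X_i=X_{i+1}=1$, and let $B=B_i\cap B_{i+1}$. Since $0$ and $k$ are even, the leader of $B_i$ is not $i$, and the leader of $B_{i+1}$ is not $i+k+1$.

If $i$ is unmarked, then $B_i$ and $B$ clearly have the same leader. If $i$ is marked, then it is the leftmost mark of $B_i$ and not its leader, so $B_i$ has two or three marks. Rules (2) and (3) show again that $B_i$ and $B$ have the same leader.

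Likewise, $B_{i+1}$ and $B$ have the same leader if $i+k+1$ is unmarked. If it is marked, then the exception shows that $B_{i+1}$ has at most three marks. As $i+k+1$ is not the leader, there are two or three. With two marks, the leader is the only mark of $B$. With three marks $f<g<h$, the leader is not $h$, so it is the winner of the pair $f,g$, which is the leader of $B$.

Thus $B_i$ and $B_{i+1}$ have the same leader. It cannot be at odd distance from both $i$ and $i+1$, a contradiction.

{\em The density of $X$.} Let $R$ be the number of marks in $B_0$, and put $q_r=\P(X_0=1\mid R=r)$. Given $R=r$, the marks form a uniform $r$-subset of $\{0,\ldots,k\}$, independent of the comparisons between them. The reflection $j\mapsto k-j$ preserves parity, so $q_0=q_1=q_2=\beta$.

For $r=3$, let $s$ be the probability that the middle mark is odd. Each outer mark is odd with the same probability $s'$, and $s+2s'=3\beta$. The middle mark equals $j$ with probability proportional to $j(k-j)$, and
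\[
\sum_{j=0}^k(-1)^jj(k-j)=-\frac k2 .
\]
Hence $s\ge1/2$. The middle mark is the leader exactly when the two comparisons read $10$. Therefore
\[
q_3=\bigl(\tfrac13+\delta\bigr)s+\bigl(\tfrac23-\delta\bigr)s'=\beta+\tfrac32\delta(s-\beta)\ge\beta+\frac{3\delta}{4n}.
\]

For $r\ge4$, the probability that the leftmost mark equals $j$ is nonincreasing in $j$, and it is $r/n$ for $j=0$. So the leftmost mark is odd with probability at least $\frac12(1-r/n)$. The site $k$ is marked with probability $r/n$. Hence $q_r\ge\beta-3r/(2n)$.

Finally, $R$ is binomial with parameters $n$ and $\mu/n$, and $\mu\le1/2$. Thus
\[
\P(R=3)\ge\Bigl(\frac n3\Bigr)^3\Bigl(\frac\mu n\Bigr)^3(1-\mu)\ge\frac{\mu^3}{54},\qquad
\sum_{r\ge4}r\,\P(R=r)\le\frac{\mathbb E[R(R-1)(R-2)(R-3)]}6\le\frac{\mu^4}6 .
\]
Combining these estimates,
\[
\P(X_0=1)-\beta\ge\frac1n\Bigl(\frac{\delta\mu^3}{72}-\frac{\mu^4}4\Bigr)=\frac{\delta\mu^3}{144\,n}.\qedhere
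\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:all}]
For even $k$, combine Lemmas~\ref{L:block}, \ref{L:pos} and~\ref{L:lift}, with $c=\delta\mu^3/72$. For odd $k\ge3$, both sequences $(p_k)$ and $(b_k)$ are nondecreasing, so
\[
p_k\ge p_{k-1}\ge\frac12-\frac{1-c}{2k},\qquad b_k\le b_{k+1}=\frac12-\frac1{2(k+2)} .
\]
The first bound exceeds the second as soon as $k+2>2/c$.
\end{proof}

\end{document}
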